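\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Gaussian asymptotics with sharp rates for large solutions of the unconfined Vlasov--Poisson--Fokker--Planck system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the large time behaviour of the three-dimensional Vlasov--Poisson--Fokker--Planck system without external confinement, for data of any size. With friction and repulsive forces, every solution approaches the product of a Maxwellian and the heat kernel in $L^1$ at the optimal rate $t^{-1/2}$. Without friction, and for forces of either sign, every solution approaches the Kolmogorov kernel at the optimal rate in all $L^p$, $1\le p\le\infty$, and the field is $O(t^{-3})$. In the remaining case large solutions may collapse. The proofs combine uniform bounds in self-similar variables with compensated integrability, a reversed relative entropy and a De Giorgi iteration.
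\end{abstract}

\textbf{Keywords:} Vlasov--Poisson--Fokker--Planck, intermediate asymptotics, decay rates

\textbf{MSC (2020):} 35B40, 35Q83, 35Q84

\section{Introduction}

This paper concerns the long time behaviour of probability densities $f(t,x,v)$ on $\R^3\times\R^3$ solving
\begin{equation}\tag{P}\label{P}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=\Delta_vf+\beta\,\nabla_v\cdot(vf),
\qquad E=\lambda\frac{x}{|x|^3}*\rho,\qquad \rho=\rho[f]=\int f\dd v .
\end{equation}
The force is repulsive if $\lambda>0$ and attractive if $\lambda<0$. By scaling, we lose nothing in taking unit mass, unit diffusion and friction $\beta\in\{0,1\}$; the physical mass is then proportional to $|\lambda|$. We always assume that
\begin{equation}\label{data}
0\le f_0\in L^\infty(\R^6),\qquad \int f_0=1,\qquad \int(|x|^2+|v|^m)f_0<\infty\quad\text{for some }m>6 .
\end{equation}
Bouchut \cite{B} proved that such data give a unique global solution whose field is bounded on bounded time intervals. This is the solution we refer to throughout. When $\lambda=0$, it behaves for large times like $\Gamma_t(x)M(v)$ if $\beta=1$ and like $G_t(x,v)$ if $\beta=0$, where
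\[
\Gamma_t(x)=\frac{e^{-|x|^2/4t}}{(4\pi t)^{3/2}},\qquad M(v)=\frac{e^{-|v|^2/2}}{(2\pi)^{3/2}},\qquad
G_t(x,v)=\Big(\frac{\sqrt3}{2\pi t^2}\Big)^3e^{-\frac{|v|^2}{4t}-\frac{3|x-tv/2|^2}{t^3}} .
\]
We ask whether these profiles, and the linear rates of convergence to them, survive the Coulomb interaction when neither $\lambda$ nor $f_0$ is small.

The question goes back to the 1990s. With friction, Bouchut and Dolbeault \cite{BD} and Dolbeault \cite{D} used the free energy to describe the limit as $t\to\infty$; in the repulsive case without confinement the solution vanishes locally. We know of no result identifying the profile or the rate for large data. Without friction, Carrillo, Soler and V\'azquez \cite{CSV} proved $L^1$ convergence to $G_t$ for a class of global solutions, by a scaling argument that gives no rate. Sharp rates and higher order expansions were then found by Carpio \cite{C} and Kagei \cite{Ka}, in both cases for small data. For the overdamped drift-diffusion model see \cite{BiD}, and for linear kinetic equations without confinement see \cite{BDMMS}. Relaxation to a steady state in a confining potential is a different problem, reviewed in \cite{ADLT}.

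In self-similar variables the coupling constant tends to zero. The difficulty is that a small fraction of the mass might stay concentrated and create a large field, while the diffusion acts only on $v$. With friction, the maximum principle gives nothing better than $\|f(t)\|_\infty\le e^{3t}\|f_0\|_\infty$. Our first result shows that the linear behaviour prevails nonetheless. We denote the potential energy by
\[
U(t)=\frac\lambda2\iint\frac{\rho(t,x)\rho(t,y)}{|x-y|}\dd x\dd y,\qquad\text{so that}\qquad \|E(t)\|_2^2=8\pi\lambda U(t).
\]

\begin{theorem}\label{T1}
Let $\beta=1$ and $\lambda>0$, and assume \eqref{data}. There are $c,C>0$ such that, for $t\ge2$,
\begin{equation}\label{T1a}
\|f(t)-\Gamma_tM\|_{L^1}\le Ct^{-1/2},\qquad \int_0^tU(s)\dd s\le Ct^{1/2},
\end{equation}
and
\begin{equation}\label{T1b}
ct^{-1/2}\le U(t)\le U(t)+\int f(t)\log\frac{f(t)}{\Gamma_tM}\le Ct^{-1/2}\log t .
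\end{equation}
\end{theorem}

The starting point is an idea of Carrillo, G\'omez-Castro, Yao and Zeng \cite{CGYZ} for aggregation-diffusion equations with bounded potentials. They show that the free energy decreases at the same logarithmic rate as for the heat equation, and they add a moment to it to cancel the term created by the rescaling. The entropy is then bounded in self-similar variables for data of any size, and this controls the part of the solution above a given level. In Section~\ref{S3} we find a kinetic version of this argument. It shows that the dissipation of free energy over $[t,2t]$ is bounded independently of $t$.

We exploit that bound in two steps. In Section~\ref{S41} we insert it in Serre's compensated integrability inequality \cite{S1,S2}. Together with an interaction Morawetz estimate, this gives the sharp averaged decay of $U$. In Section~\ref{S51} we estimate the entropy of the free flow relative to the nonlinear one. In this order the field is integrated against the free density, so an $L^2$ bound on $E$ is enough.

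Without friction we obtain pointwise estimates, and the sign of the force plays no role.

\begin{theorem}\label{T2}
Let $\beta=0$ and $\lambda\in\R$, and assume \eqref{data}. Then, for $t\ge1$ and $1\le p\le\infty$,
\[
\|f(t)-G_t\|_{L^p}\le Ct^{-6(1-\frac1p)-\frac12},\qquad \|E(t)\|_{L^\infty}\le Ct^{-3}.
\]
\end{theorem}

Here the energy bounds the rescaled field in $L^{15/4}$, and we show in Section~\ref{S42} that this suffices to bound the rescaled density. De Giorgi's method for kinetic equations with bounded drift is developed in \cite{GIMV}. To reach so low an exponent, we use compensated integrability in place of velocity averaging. The observation that Serre's inequality puts $\rho$ in $L^2_{t,x}$ when $f$ is bounded, and its use to propagate moments, are due to Wang \cite{Wa}. Wu \cite{Wu} included velocity diffusion, and Katriadakis \cite{Kat} combined the inequality with a level-set argument along characteristics. Those works address moment propagation and global existence.

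The rates of convergence of $f$ in \eqref{T1a} and Theorem~\ref{T2} cannot be improved, whatever $\lambda$ is. Indeed, \eqref{P} is invariant under translations in $x$ and, if $\beta=0$, under Galilean boosts, and these move the profiles by exactly the stated amounts. We do not prove pointwise decay when $\beta=1$. Lastly, the one case left out of the two theorems has to be left out, as we check in Appendix~\ref{SA}.

\begin{proposition}\label{T3}
Let $\beta=1$ and $\lambda<0$, and assume \eqref{data} and
\[
\int\Big(\tfrac12|v+2x|^2+|x|^2\Big)f_0+U(0)<-\tfrac32 ,
\]
which holds for any given $f_0$ once $|\lambda|$ is large. Then there are $c,C>0$ such that, for each $t\ge0$, some ball of radius $Ce^{-2t}$ carries $\rho(t)$-mass at least $c$.
\end{proposition}

\section{Well-posedness and basic estimates}

Constants $c,C$ may depend on $f_0$, $m$ and $\lambda$, but never on time. In Lemmas~\ref{Serre} and~\ref{DG} they are absolute.

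\paragraph{The linear equation.}
Let $P_t$ be the semigroup of \eqref{P} with $E=0$. Its kernel is Gaussian. If $\beta=0$, then
\[
P_tg(x,v)=\int G_t(x-y-tw,v-w)\,g(y,w)\dd y\dd w .
\]
If $\beta=1$, the Gaussian issued from $(y,w)$ has mean $(y+(1-e^{-t})w,\,e^{-t}w)$ and, in each coordinate, covariances
\begin{equation}\label{cov}
\sigma_{xx}=2t-3+4e^{-t}-e^{-2t},\qquad \sigma_{xv}=(1-e^{-t})^2,\qquad\sigma_{vv}=1-e^{-2t}.
\end{equation}
Now prescribe a field $E(t,x)$, bounded on bounded time intervals. For $h(s)\in L^1$, the equation
\begin{equation}\label{Duh}
h(t)=P_{t-s}h(s)-\int_s^tP_{t-r}\nabla_v\cdot(Eh)(r)\dd r
\end{equation}
has a unique solution in $C([s,\infty);L^1)$. We use the following classical facts (see \cite{B,BD}). The solution evolves as the law of the diffusion
\begin{equation}\label{SDE}
\mathrm dX=V\dd t,\qquad \mathrm dV=(E(t,X)-\beta V)\dd t+\sqrt2\dd\mathsf B ,
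\end{equation}
so sign, mass and finiteness of moments are preserved. If $h(s)$ is also bounded, then $\|h(t)\|_\infty\le e^{3\beta(t-s)}\|h(s)\|_\infty$, the gradient $\nabla_vh$ is square integrable on bounded time intervals, and the chain rule holds.

\paragraph{Moment identities.}
For the solution of \eqref{P} we set
\[
N=\int|x|^2f,\qquad A=\int x\cdot v\,f,\qquad K=\frac12\int|v|^2f,\qquad F(t)=\|f(t)\|_\infty .
\]
Symmetrisation gives $\int x\cdot E\,\rho=U$, and hence
\begin{equation}\label{mom}
N'=2A,\qquad A'=2K+U-\beta A,\qquad (K+U)'=3-2\beta K .
\end{equation}
Splitting the velocity integral at an optimal radius gives
\begin{equation}\label{interp}
\Big\|\int|v|^lf\dd v\Big\|_{\frac{k+3}{l+3}}\le CF^{\frac{k-l}{k+3}}\Big(\int|v|^kf\Big)^{\frac{l+3}{k+3}},\qquad0\le l<k .
\end{equation}
In particular $\|\rho\|_{5/3}\le CF^{2/5}K^{3/5}$. Since $\|\rho\|_1=1$, the Hardy--Littlewood--Sobolev and H\"older inequalities yield
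\begin{equation}\label{HLS}
|U|\le C\|\rho\|_{5/3}^{5/6},\qquad \iint\frac{\rho(x)\rho(y)}{|x-y|^2}\le C\|\rho\|_{5/3}^{5/3},\qquad \|E\|_{15/4}\le C\|\rho\|_{5/3}.
\end{equation}

\paragraph{Compensated integrability.}
Serre \cite[Theorem 2.3]{S1} proved that
\begin{equation}\label{CI}
\int_{\R^4}(\det\mathbb A)^{1/3}\le C\|\operatorname{Div}\mathbb A\|_{\mathcal M}^{4/3}
\end{equation}
for smooth, compactly supported fields $\mathbb A$ of symmetric positive semidefinite $4\times4$ matrices. The norm on the right is the total variation. By cut-off, mollification and Fatou's lemma, \eqref{CI} extends to integrable fields whose divergence is a finite measure.

\begin{lemma}\label{Serre}
Let $\mathbb A=\left(\begin{smallmatrix}\varrho&j^T\\ j&\Pi\end{smallmatrix}\right)\in L^1((t_1,t_2)\times\R^3)$ be symmetric and positive semidefinite, with $\varrho,j\in C([t_1,t_2];L^1)$. Then $\iint(\det\mathbb A)^{1/3}\le C\mu_0^{1/3}\mu_1$, where
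\begin{align*}
\mu_0&=\|\varrho(t_1)\|_1+\|\varrho(t_2)\|_1+\|\partial_t\varrho+\nabla\cdot j\|_{L^1_{t,x}},\\
\mu_1&=\|j(t_1)\|_1+\|j(t_2)\|_1+\|\partial_tj+\nabla\cdot\Pi\|_{L^1_{t,x}} .
\end{align*}
\end{lemma}

\begin{proof}
Extend $\mathbb A$ by zero. For $\kappa>0$, apply \eqref{CI} to the field with blocks $\varrho,\kappa j,\kappa^2\Pi$ evaluated at $(\kappa t,x)$. This gives $\kappa\iint(\det\mathbb A)^{1/3}\le C(\mu_0+\kappa\mu_1)^{4/3}$, and we optimise in $\kappa$.
\end{proof}

Let $q(v)\ge0$ have mass $\varrho>0$, let $\Theta$ be the covariance matrix of $q/\varrho$, and call $\theta=(\det\Theta)^{1/3}$ the temperature of $q$. The matrix $\mathbb A[q]=\int(1,v)\otimes(1,v)\,q\dd v$ satisfies (compare \cite{Wa})
\begin{equation}\label{det}
(\det\mathbb A[q])^{1/3}=\varrho^{4/3}\theta\ge c\,\|q\|_\infty^{-2/3}\varrho^2 .
\end{equation}
The identity is the Schur complement formula. For the inequality, a volume preserving affine map reduces us to mean zero and $\Theta=\theta I$. Then half of the mass lies in $\{|v|^2\le6\theta\}$, so $\varrho\le C\|q\|_\infty\theta^{3/2}$.

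\paragraph{Comparison with the free flow.}
Relative entropy taken with respect to the unknown solution goes back to Nash \cite{N}, and appears on path space in the study of mean field limits \cite{L}. We need a version for unequal masses.

\begin{lemma}\label{Hel}
Let $h$ solve \eqref{Duh} and let $0\le g\le h(s)$. For $t\ge s$,
\[
\int\Big(\sqrt{h(t)}-\sqrt{P_{t-s}g}\Big)^2\le\|h(s)-g\|_1+\frac14\int_s^t\|\rho[P_{r-s}g]\|_\infty\|E(r)\|_2^2\dd r .
\]
\end{lemma}

\begin{proof}
Let $\mathbb P$ be the finite measure on paths over $[s,t]$ given by \eqref{SDE} with initial density $h(s)$. Let $\mathbb Q$ be the one given by $E=0$ and initial density $g$. As $E$ is bounded, Girsanov's theorem shows that $\zeta=\mathrm d\mathbb Q/\mathrm d\mathbb P$ exists and that, $\mathbb Q$-a.e.,
\[
\log\zeta=\log\frac g{h(s)}(X_s,V_s)-\frac1{\sqrt2}\int_s^tE(r,X_r)\cdot\mathrm d\mathsf B_r+\frac14\int_s^t|E(r,X_r)|^2\dd r ,
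\]
where $\mathsf B$ is the Brownian motion driving $\mathbb Q$. The first term is nonpositive and the second has mean zero. Therefore
\[
\int(\zeta\log\zeta-\zeta+1)\dd\mathbb P\le\|h(s)-g\|_1+\frac14\int_s^t\!\!\int\rho[P_{r-s}g]\,|E|^2\dd x\dd r .
\]
The integrand on the left dominates the convex function $(\sqrt\zeta-1)^2$. We conclude by conditioning on $(X_t,V_t)$ and using Jensen's inequality.
\end{proof}

\section{Two-sided decay of the free energy}\label{S3}

In this section $\beta=1$ and $\lambda>0$. The free energy satisfies (see \cite{BD})
\[
\mathcal F:=\int f\log\frac fM+U,\qquad \mathcal F'=-D,\qquad D:=\int\frac{|\nabla_vf+vf|^2}f .
\]
We put $\tau=t+16$ and
\[
H=\int f\log\frac f{\Gamma_\tau M},\qquad Z=A+K+U .
\]
Thus $H$ is the entropy relative to a fixed Gaussian in the variables $(x/\sqrt\tau,v)$. The quantity $Z$ will play the role that the second moment has in \cite{CGYZ}.

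\begin{lemma}\label{free}
The functions $H$, $K$, $U$, $Z$, $N/\tau$ and $\mathcal F+\frac32\log\tau$ are bounded on $[0,\infty)$. Consequently, for $t\ge1$,
\begin{equation}\label{Dbound}
\int_t^{2t}D\le C,\qquad\int_0^t\big(D+\sqrt D\big)\le C\sqrt t,\qquad N(t)=6t+2\int_0^tU+O(1).
\end{equation}
\end{lemma}

\begin{proof}
We have $H+U=\mathcal F+\frac N{4\tau}+\frac32\log(4\pi\tau)$, and
\[
\widetilde D:=\int f\Big|\nabla_v\log f+v-\frac x{2\tau}\Big|^2=D-\frac A\tau+\frac N{4\tau^2}.
\]
Hence $(H+U)'=-\widetilde D+\frac{3-A}{2\tau}$. The last term has no sign. However, \eqref{mom} gives $Z'=3+U-A$, and so
\begin{equation}\label{Lyap}
\frac{\mathrm d}{\mathrm dt}\Big(H+U-\frac Z{2\tau}\Big)=-\widetilde D-\frac U{2\tau}+\frac Z{2\tau^2}\le\frac Z{2\tau^2}.
\end{equation}
The entropy inequality $\int f\psi\le H+\log\int e^\psi\Gamma_\tau M$, with $\psi=\frac{|v|^2}4+\frac{|x|^2}{8\tau}$, shows that
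\[
\frac K2+\frac N{8\tau}+U\le\mathcal G:=H+U+\log8 .
\]
Since $|A|\le\sqrt{2KN}$ and $\tau\ge16$, it follows that $|Z|\le4\sqrt\tau\,\mathcal G$. Thus $\mathcal L=\mathcal G-Z/(2\tau)$ satisfies $\mathcal L\ge\mathcal G/2$ and, by \eqref{Lyap}, $\mathcal L'\le4\tau^{-3/2}\mathcal L$. Therefore $\mathcal G$ is bounded, and so are $H$, $K$, $U$, $N/\tau$ and $\mathcal F+\frac32\log\tau$. The equation $Z'+Z=3+K+2U$ then bounds $Z$.

We deduce that $\int_t^{2t}D=\mathcal F(t)-\mathcal F(2t)\le C$. The second estimate in \eqref{Dbound} follows by Cauchy--Schwarz on dyadic intervals, and the third from $N'=6+2U-2Z'$.
\end{proof}

\section{Propagation of integrability}

\subsection{Space-time bounds with friction}\label{S41}

We keep $\beta=1$ and $\lambda>0$. Write $j=\int vf\dd v$ and $\Pi=\int v\otimes v\,f\dd v$. As in \cite{S2}, the repulsive force derives from the positive semidefinite stress
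\[
\Sigma(t,x)=\frac\lambda2\int_{\R^3}\int_0^1\frac{z\otimes z}{|z|^3}\,\rho(t,x-sz)\,\rho(t,x+(1-s)z)\dd s\dd z,\qquad\int\operatorname{tr}\Sigma\dd x=U .
\]
Indeed, for a test field $\xi$, both $\int\rho E\cdot\xi$ and $\int\Sigma:\nabla\xi$ equal
\[
\frac\lambda2\iint\rho(x)\rho(y)\frac{(x-y)\cdot(\xi(x)-\xi(y))}{|x-y|^3}.
\]
Therefore
\begin{equation}\label{macro}
\partial_t\rho+\nabla\cdot j=0,\qquad\partial_tj+\nabla\cdot(\Pi+\Sigma)=-j .
\end{equation}
We also have
\begin{equation}\label{micro}
\|j\|_1\le\sqrt D,\qquad\|\Pi-\rho I\|_1\le\sqrt{2KD},\qquad \|f-\rho M\|_1^2\le2\int f\log\frac f{\rho M}\le D .
\end{equation}
The first two bounds follow by integrating $\nabla_vf+vf$ against $1$ and $v$. The last one combines the Csisz\'ar--Kullback and Gaussian logarithmic Sobolev inequalities.

\begin{proposition}\label{ST}
For $t\ge1$,
\[
\int_0^t\Big(U+\int(f-M)_+\dd x\dd v+\int\rho\log_+\rho\dd x\Big)\dd s\le C\sqrt t .
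\]
\end{proposition}

\begin{proof}
\textbf{Step 1. Warm and cold regions.}
Let $\theta(t,x)$ be the temperature of $f(t,x,\cdot)$, and set $S(t)=\int\rho^{4/3}\theta\dd x$. We apply Lemma~\ref{Serre} on $(0,t)$ to the field with blocks $\rho$, $j$, $\Pi+\Sigma$, whose determinant is at least $\det\mathbb A[f]$. By \eqref{macro}, \eqref{micro} and \eqref{Dbound}, we have $\mu_0=2$ and $\mu_1\le C+\int_0^t\sqrt D\le C\sqrt t$. Hence
\begin{equation}\label{Sbound}
\int_0^tS\le C\sqrt t .
\end{equation}
Split $\rho=\rho_w+\rho_c$, where $\rho_c=\rho\mathbf 1_{\{\theta\le1/2\}}$, and let $\mathsf d=\int|\nabla_vf+vf|^2/f\dd v$. At a point $(t,x)$ with $\rho>0$, let $\xi$ be a unit eigenvector of $\Theta$ for its least eigenvalue $\theta_1\le\theta$. Then
\[
\int\xi\cdot(\nabla_vf+vf)\;\xi\cdot(v-j/\rho)\dd v=\rho(\theta_1-1),
\]
so $\mathsf d\ge\rho(1-\theta_1)^2/\theta_1$ by Cauchy--Schwarz. In particular $\rho/\theta\le4\mathsf d$ where $\theta\le1/2$. Writing $\rho^{7/6}=(\rho^{4/3}\theta)^{1/2}(\rho/\theta)^{1/2}$, we obtain
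\begin{equation}\label{wc}
\int\rho_w^{4/3}\le2S,\qquad\int\rho_c\le2D,\qquad\int\rho_c^{7/6}\le2\sqrt{SD}\le S+D .
\end{equation}
Thus $\int(\rho-1)_+$ and $\int\rho\log_+\rho$ are at most $C(S+D)$. Moreover $(f-M)_+\le|f-\rho M|+(\rho-1)_+M$. The last two terms of the statement are therefore controlled by \eqref{micro}, \eqref{Sbound} and \eqref{Dbound}. The exponent $7/6$ falls short of the $6/5$ needed for $U$, and the next two steps close this gap.

\medskip\noindent\textbf{Step 2. A three-body Morawetz estimate.}
We claim that
\begin{equation}\label{Wbound}
\int_0^tW\le C\sqrt t,\qquad\text{where}\quad W=\iiint\frac{\rho(x)\rho(y)\rho(z)}{\operatorname{diam}\{x,y,z\}^2}.
\end{equation}
We use an interaction functional of the type introduced in \cite{CKSTT}. For $0<\varepsilon\le1$, let $a(x)=\sqrt{\varepsilon^2+|x|^2}$ and
\[
\mathcal V=\iint\big[a(x-z)+\nabla a(x-z)\cdot(v-w)\big]f(x,v)f(z,w).
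\]
By Lemma~\ref{free}, $|\mathcal V|\le C\sqrt\tau$. In $\mathcal V'$ the friction cancels the derivative of the first term, and $\nabla^2a\ge0$. Hence
\[
\mathcal V'\ge2\iint\nabla a(x-z)\cdot E(x)\,\rho(x)\rho(z).
\]
Integrate in time, let $\varepsilon\to0$, insert the formula for $E$ and symmetrise in $x,y$, which \eqref{HLS} permits. We get
\[
\lambda\int_0^t\!\!\iiint\frac{x-y}{|x-y|^3}\cdot\Big(\frac{x-z}{|x-z|}-\frac{y-z}{|y-z|}\Big)\rho(x)\rho(y)\rho(z)\le C\sqrt t .
\]
The kernel equals $(|x-z|+|y-z|)(1-\cos\gamma)|x-y|^{-3}\ge0$, where $\gamma$ is the angle at $z$ of the triangle $xyz$. If $xy$ is the longest side, then $\gamma\ge\pi/3$ and the kernel is at least $\frac12|x-y|^{-2}$. By symmetry the triple integral is at least $W/6$, which proves \eqref{Wbound}.

\medskip\noindent\textbf{Step 3. The potential energy.}
Let $b(x,r)=r^{-1}\int_{B(x,r)}\rho_c$. By Fubini's theorem,
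\[
\iint\frac{\rho_c(x)\rho_c(y)}{|x-y|}=\int\rho_c\int_0^\infty b\,\frac{\mathrm dr}r\dd x,\qquad
\int\rho_c\int_0^\infty b^2\frac{\mathrm dr}r\dd x=\iiint\frac{\rho_c(x)\rho_c(y)\rho_c(z)}{2\max\{|x-y|,|x-z|\}^2}\le2W .
\]
We have $b\le b^2+\min\{1,b\}$. We also have $b\le\min\{r^{-1},Cr^2\rho_c^*\}$, where $\rho_c^*$ is the Hardy--Littlewood maximal function of $\rho_c$. Thus
\[
\int_0^\infty\min\{1,b\}\frac{\mathrm dr}r\le1+\int_0^1(Cr^2\rho_c^*)^{1/6}\frac{\mathrm dr}r\le1+C(\rho_c^*)^{1/6}.
\]
H\"older's inequality and the maximal theorem in $L^{7/6}$ now give
\[
\iint\frac{\rho_c(x)\rho_c(y)}{|x-y|}\le2W+\int\rho_c+C\int\rho_c^{7/6}.
\]
The Coulomb energy of $\rho_w$ is at most $C\|\rho_w\|_{6/5}^2\le C\int\rho_w^{4/3}$. Since the Coulomb kernel is positive definite, \eqref{wc} yields $U\le C(S+D+W)$. We conclude by \eqref{Dbound}, \eqref{Sbound} and \eqref{Wbound}.
\end{proof}

\subsection{A uniform bound for the rescaled density without friction}\label{S42}

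In this subsection $\beta=0$. We begin with a linear statement.

\begin{lemma}\label{DG}
There is an absolute constant $\eta\in(0,1)$ with the following property. Let $E$ be a bounded field with $\|E\|_{L^{15/4}((0,1)\times\R^3)}\le1$. Let $u$ solve \eqref{Duh} on $[0,1]$, with $0\le u\le1$ and $\sup_t\int(1+|v|^2)u(t)\le\eta$. Then $u(1)\le2^{-6}$.
\end{lemma}

\begin{proof}
For $n\ge0$ set
\[
k_n=2^{-6}(1-2^{-n}),\qquad t_n=1-2^{-n},\qquad q_n=(u-k_n)_+^2,\qquad a_n=\int q_n(t_n).
\]
By the chain rule, $q_n$ solves the equation for $u$ with the extra source $-\omega_n$, where $\omega_n=2|\nabla_v(u-k_n)_+|^2$. In particular $\int q_n(t)$ is nonincreasing. We fix $n$ with $a_n>0$, drop the index, and take all time integrals over $(t_n,1)$. For a test function $\phi(v)$,
\begin{equation}\label{test}
\partial_t\int\phi q\dd v+\nabla_x\cdot\int v\phi q\dd v=\int(E\cdot\nabla\phi+\Delta\phi)\,q\dd v-\int\phi\,\omega\dd v .
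\end{equation}
Let $\varrho=\int q\dd v$ and $\ell=\iint|E|\varrho<\infty$. Since $q\le u$, Cauchy--Schwarz gives $\int|v|q(t)\le a^{1/2}$ for $t\ge t_n$. We take $\phi=1$ and $\phi=\sqrt{1+|v|^2}$, which is justified by truncation and monotone convergence, and find
\begin{equation}\label{en}
\iint\varrho\le a,\qquad\iiint\omega\le a,\qquad\iiint|v|\,\omega\le5a^{1/2}+\ell .
\end{equation}

\noindent\textbf{Step 1. Estimate of the force.}
Apply Lemma~\ref{Serre} to $\mathbb A[q]$. By \eqref{test} and \eqref{en}, $\mu_0\le3a$ and $\mu_1\le C(a^{1/2}+\ell)$. Since $q\le1$, \eqref{det} gives $\iint\varrho^2\le Ca^{1/3}(a^{1/2}+\ell)$. By H\"older's inequality,
\[
\ell\le\|\varrho\|_{L^{15/11}_{t,x}}\le a^{7/15}\Big(\iint\varrho^2\Big)^{4/15}\le Ca^{5/9}(a^{1/2}+\ell)^{4/15}.
\]
If $\ell\le a^{1/2}$, this gives $\ell\le Ca^{31/45}$. Otherwise it gives $\ell\le Ca^{25/33}$, which is smaller. In both cases
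\begin{equation}\label{ell}
\ell\le Car,\qquad\text{where } r:=a^{-14/45}\ge1 .
\end{equation}

\noindent\textbf{Step 2. Localisation in velocity at scale $r$.}
Tile $\R^3$ by the cubes $Q_i$ of side $r$ centred at $v_i\in r\mathbb Z^3$. Let $0\le\chi_i\le1$ be smooth, equal to $1$ on $Q_i$ and supported in the doubled cube $Q_i^*$, with $|\nabla^k\chi_i|\le Cr^{-k}$ for $k=1,2$. Define
\[
\alpha_i=\int_{\R^3\times Q_i^*}\big(q(t_n)+q(1)\big)+\int_{t_n}^1\int_{\R^3\times Q_i^*}\Big(q+\frac{|E|}rq+\omega\Big).
\]
The cubes $Q_i^*$ have bounded overlap, so $\sum_i\alpha_i\le Ca$ by \eqref{en} and \eqref{ell}. We apply Lemma~\ref{Serre} in the frame moving with velocity $v_i$, that is, to
\[
\int(1,v-v_i)\otimes(1,v-v_i)\,\chi_i(v)\,q(t,x+tv_i,v)\dd v .
\]
Using \eqref{test} with $\phi=\chi_i$ and $\phi=(v-v_i)\chi_i$, we see that $\mu_0\le C\alpha_i$ and $\mu_1\le Cr\alpha_i$. By \eqref{det},
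\begin{equation}\label{loc}
\sum_i\iint\Big(\int_{Q_i}q\dd v\Big)^2\le Cr\sum_i\alpha_i^{4/3}\le Cra^{4/3}=Ca^{46/45}.
\end{equation}

\noindent\textbf{Step 3. Iteration.}
Let $\delta=k_{n+1}-k_n=2^{-n-7}$ and $\nu_i(t,x)=|\{v\in Q_i:u>k_{n+1}\}|$. Then $\delta^2\nu_i\le\int_{Q_i}q\dd v$. The embedding $H^1(Q_i)\subset L^6(Q_i)$ is uniform in $r\ge1$, and gives $\delta^2\nu_i^{1/3}\le C\int_{Q_i}(q+\omega)\dd v$. By \eqref{en} and \eqref{loc},
\[
\sum_i\iint\nu_i\le\Big(\sum_i\iint\nu_i^{1/3}\Big)^{3/5}\Big(\sum_i\iint\nu_i^2\Big)^{2/5}\le C\delta^{-14/5}a^{1+2/225}.
\]
Now $\int q_{n+1}\dd v\le\sum_i\nu_i$, and $a_{n+1}$ is at most the average of $\int q_{n+1}(t)$ over $(t_n,t_{n+1})$. Hence
\[
a_{n+1}\le C\,16^n\,a_n^{1+2/225},
\]
which also holds trivially if $a_n=0$. As $a_0\le\eta$, a small enough $\eta$ forces $a_n\to0$. Finally, $\int(u(1)-2^{-6})_+^2\le a_n$ for every $n$.
\end{proof}

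\begin{proposition}\label{Linf}
Let $\beta=0$ and $\lambda\in\R$. Then $K(t)\le C(1+t)$ and $F(t)\le C(1+t)^{-6}$.
\end{proposition}

\begin{proof}
The function $F$ is nonincreasing, so \eqref{interp} and \eqref{HLS} give $|U|\le CK^{1/2}$. Since $(K+U)'=3$, we obtain $K\le C(1+t)$, and then $\|E(t)\|_{15/4}\le C(1+t)^{3/5}$. For $T\ge1$ and $s\in[0,1]$ let
\[
u(s,y,w)=\frac{f\big(T(1+s),T^{3/2}y,T^{1/2}w\big)}{F(T)},\qquad\widetilde E(s,y)=T^{1/2}E\big(T(1+s),T^{3/2}y\big).
\]
Then $0\le u\le1$ solves the linear equation with field $\widetilde E$, and
\[
\|\widetilde E(s)\|_{15/4}\le CT^{\frac12-\frac65+\frac35}=CT^{-1/10},\qquad\int(1+|w|^2)u(s)\le\frac{C_1}{T^6F(T)}.
\]
Put $\Lambda(T)=T^6F(T)$, and let $T$ be so large that $CT^{-1/10}\le1$. If $\Lambda(T)\ge C_1/\eta$, Lemma~\ref{DG} gives $\Lambda(2T)\le\Lambda(T)$. Otherwise $\Lambda(2T)\le2^6C_1/\eta$, because $F$ is nonincreasing. Hence $\Lambda$ is bounded.
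\end{proof}

\section{Convergence to the linear profiles}

\subsection{The system with friction}\label{S51}

\begin{proof}[Proof of Theorem \ref{T1}]
The bound on $\int_0^tU$ is part of Proposition~\ref{ST}. It is enough to prove the $L^1$ estimate at $t=4T$ with $T\ge1$.

\medskip\noindent\textbf{Step 1. The flow is almost free on $[3T,4T]$.}
By Proposition~\ref{ST} and Fubini's theorem, the quantity
\[
\int(f(s)-M)_++\int_s^{3T}(1+r-s)^{-3/2}U(r)\dd r
\]
has average at most $CT^{-1/2}$ over $s\in[T,2T]$. Fix $s$ where it does not exceed this average, and let $g_1=\min\{f(s),M\}$. Since $P_rM=M$, we have $\rho[P_rg_1]\le1$. By \eqref{cov}, also $\rho[P_rg_1]\le Cr^{-3/2}$ for $r\ge1$. Lemma~\ref{Hel} therefore gives
\[
\int\Big(\sqrt{f(3T)}-\sqrt{P_{3T-s}g_1}\Big)^2\le CT^{-1/2}.
\]
Used directly, this would only give the rate $T^{-1/4}$, so we truncate a second time. Let
\[
g_2=\min\{f(3T),\,4P_{3T-s}g_1\}.
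\]
The inequality $(a-4b)_+\le4(\sqrt a-\sqrt b)^2$ shows that $\|f(3T)-g_2\|_1\le CT^{-1/2}$. Moreover, for $r\ge3T$,
\[
\rho[P_{r-3T}g_2]\le4\rho[P_{r-s}g_1]\le CT^{-3/2}.
\]
Let $h$ solve \eqref{Duh} with the field $E$ of $f$ and with $h(3T)=g_2$. By Cauchy--Schwarz and Lemma~\ref{Hel},
\[
\|h(4T)-P_Tg_2\|_1^2\le4\int\Big(\sqrt{h(4T)}-\sqrt{P_Tg_2}\Big)^2\le CT^{-3/2}\int_{3T}^{4T}U\le\frac CT .
\]
Both linear flows are contractions in $L^1$, and hence
\begin{equation}\label{one}
\|f(4T)-P_Tf(3T)\|_1\le CT^{-1/2}.
\end{equation}

\noindent\textbf{Step 2. Reduction to the spatial density.}
In the variables $((x-y)/\sqrt{2T},v)$, the kernel of $P_T$ issued from $(y,w)$ is a Gaussian with mean $O(|w|T^{-1/2})$ and covariance $I+O(T^{-1/2})$, by \eqref{cov}. Its $L^1$ distance to $\Gamma_T(x-y)M(v)$ is thus at most $C(1+|w|)T^{-1/2}$. Since $K$ is bounded,
\begin{equation}\label{two}
\big\|P_Tf(3T)-\big(\Gamma_T*\rho(3T)\big)M\big\|_1\le CT^{-1/2}.
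\end{equation}

\noindent\textbf{Step 3. Identification of the profile.}
Let $\|\varphi\|_{L^\infty(\R^3)}\le1$ and $\phi(s,\cdot)=\Gamma_{4T-s}*\varphi$ for $0\le s\le3T$. Then $\partial_s\phi=-\Delta\phi$ and $\|\nabla^k\phi\|_\infty\le CT^{-k/2}$ for $k\le3$. By \eqref{macro},
\[
\frac{\mathrm d}{\mathrm ds}\int(\rho\phi+j\cdot\nabla\phi)=\int(\Pi-\rho I+\Sigma):\nabla^2\phi-\int j\cdot\nabla\Delta\phi .
\]
By \eqref{micro} the right side is $O\big(T^{-1}(\sqrt D+U)\big)$. Its integral over $(0,3T)$ is $O(T^{-1/2})$, by \eqref{Dbound} and Proposition~\ref{ST}. The terms $\int j\cdot\nabla\phi$ at both endpoints are also $O(T^{-1/2})$, and so is $\int\rho(0,x)\phi(0,x)\dd x-\phi(0,0)$. Consequently
\[
\int\varphi\,\big(\Gamma_T*\rho(3T)-\Gamma_{4T}\big)=\int\rho(3T)\phi(3T)-\phi(0,0)=O(T^{-1/2}),
\]
uniformly in $\varphi$. Together with \eqref{one} and \eqref{two}, this proves \eqref{T1a}.

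\medskip\noindent\textbf{Step 4. Relative entropy and potential energy.}
Jensen's inequality gives $U\ge\frac\lambda2(2N)^{-1/2}\ge ct^{-1/2}$. For the upper bound, choose $s\in[t/2,t]$ at which
\[
D+U+\int\rho\log_+\rho\le Ct^{-1/2}.
\]
We work at this time, with $\tau=s+16$ and $\Gamma=\Gamma_\tau$. By \eqref{T1a}, $\|\rho-\Gamma\|_1\le Ct^{-1/2}$. By \eqref{micro}, $H\le D/2+\int\rho\log(\rho/\Gamma)$. Since $r\log r-r+1\le(1-r)_++(r-1)_+\log r$,
\[
\int\rho\log\frac\rho\Gamma\le C\|\rho-\Gamma\|_1\log t+\int\rho\log_+\rho+\frac1{4\tau}\int(\rho-\Gamma)_+|x|^2 .
\]
The last integral equals $N-6\tau+\int(\Gamma-\rho)_+|x|^2$. Here $N-6\tau\le C\sqrt t$ by \eqref{Dbound} and Proposition~\ref{ST}. Splitting at $|x|^2=8\tau\log t$ and using the Gaussian tail gives $\int(\Gamma-\rho)_+|x|^2\le C\sqrt t\log t$. Thus $(H+U)(s)\le Ct^{-1/2}\log t$.

Since $Z$ is bounded, \eqref{Lyap} gives $(H+U)(t)\le(H+U)(s)+C/t$. Replacing $\Gamma_{t+16}$ by $\Gamma_t$ changes $H(t)$ by $O(1/t)$, and \eqref{T1b} follows.
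\end{proof}

\subsection{The frictionless system}

\begin{proof}[Proof of Theorem \ref{T2}]
\textbf{Step 1. The density.}
Proposition~\ref{Linf} and \eqref{interp} give $\|\rho(t)\|_{5/3}\le C(1+t)^{-9/5}$. By \eqref{HLS},
\begin{equation}\label{Ef}
\|Ef(t)\|_1\le C(1+t)^{-3}.
\end{equation}
For $t\ge1$, apply Lemma~\ref{Serre} to $\mathbb A[f]$ on $(t,2t)$. Here $\mu_0=2$ and $\mu_1\le C\sqrt t$, so \eqref{det} gives
\[
\int_t^{2t}\|\rho\|_2^2\le CF(t)^{2/3}\sqrt t\le Ct^{-7/2}.
\]
By H\"older's inequality on dyadic intervals, $\psi:=F^{1/3}\|\rho\|_2^{2/3}$ is integrable on $(1,\infty)$.

\medskip\noindent\textbf{Step 2. Moments and the field.}
Let $R=\int|v|^mf$ and $n=m+3$. Then
\[
R'\le m\int|E||v|^{m-1}f+m(m+1)R^{1-2/m}.
\]
By the Hardy--Littlewood--Sobolev and H\"older inequalities,
\[
\|E\|_n\le C\|\rho\|_{3n/(n+3)}\le C\|\rho\|_2^{2/3}\|\rho\|_{n/3}^{1/3}.
\]
By \eqref{interp},
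\[
\|\rho\|_{n/3}\le CF^{m/n}R^{3/n},\qquad\Big\|\int|v|^{m-1}f\dd v\Big\|_{n/(n-1)}\le CF^{1/n}R^{1-1/n}.
\]
Hence $R'\le C\psi R+CR^{1-2/m}$. Gronwall's lemma for $R^{2/m}$ gives $R\le Ct^{m/2}$ for $t\ge1$, and therefore $\|\rho\|_{n/3}\le Ct^{-9m/(2n)}$. Since $n/3>3$, splitting the convolution at an optimal radius yields
\[
\|E(t)\|_\infty\le C\|\rho\|_{n/3}^{2n/(3m)}\le Ct^{-3}.
\]

\noindent\textbf{Step 3. Duhamel's formula.}
The formula for $G_t$ gives, for $p\in\{1,\infty\}$,
\[
\|P_t\nabla_v\cdot g\|_p\le Ct^{-6(1-\frac1p)-\frac12}\|g\|_1,\qquad\|P_t\nabla_v\cdot g\|_\infty\le Ct^{-\frac12}\|g\|_\infty,
\]
and
\[
\|P_tf_0-G_t\|_p\le Ct^{-6(1-\frac1p)}\int\big(t^{-3/2}|x|+t^{-1/2}|v|\big)f_0 .
\]
We insert these in \eqref{Duh}, together with \eqref{Ef} and $\|Ef(s)\|_\infty\le C(1+s)^{-9}$. For $t\ge1$ we find
\begin{align*}
\|f(t)-P_tf_0\|_1&\le C\int_0^t(t-s)^{-1/2}(1+s)^{-3}\dd s\le Ct^{-1/2},\\
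\|f(t)-P_tf_0\|_\infty&\le Ct^{-13/2}\int_0^{t/2}(1+s)^{-3}\dd s+Ct^{-9}\int_{t/2}^t(t-s)^{-1/2}\dd s\le Ct^{-13/2}.
\end{align*}
This proves the theorem for $p=1$ and $p=\infty$. The other exponents follow by interpolation.
\end{proof}

\appendix
\section{Attractive forces with friction}\label{SA}

\begin{proof}[Proof of Proposition \ref{T3}]
Let $K_*=\frac12\int|v+2x|^2f=K+2A+2N$ and $Y=K_*+N+U$. By \eqref{mom},
\[
Y'=2Y+3-6N\le2\big(Y+\tfrac32\big).
\]
Since $Y(0)<-\frac32$, we get $Y\le-ce^{2t}$, and so $K_*+ce^{2t}\le|U|$.

The proof of \eqref{interp} is pointwise in $x$, so it also gives $\|\rho\|_{5/3}\le CF^{2/5}K_*^{3/5}$. With $F\le Ce^{3t}$ and \eqref{HLS}, we obtain $K_*\le|U|\le Ce^tK_*^{1/2}$. Thus $K_*\le Ce^{2t}$, and \eqref{HLS} yields $\iint\rho(x)\rho(y)|x-y|^{-2}\le Ce^{4t}$. For any $r>0$, splitting at $|x-y|=r$ and using Cauchy--Schwarz, we find $c_1>0$ independent of $t$ and $r$ such that
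\[
c_1e^{2t}\le\iint\frac{\rho(x)\rho(y)}{|x-y|}\le\frac1r+Ce^{2t}\Big(\sup_x\int_{B(x,r)}\rho\Big)^{1/2}.
\]
The choice $r=2e^{-2t}/c_1$ finishes the proof.
\end{proof}

\end{document}
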